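# A short proof of cutoff for the square plaquette model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chleboun and Smith proved that the Glauber dynamics of the square plaquette model on the torus of side $\lfloor e^{\beta/2}\rfloor$ has cutoff at time $C\beta e^{4\beta}$, for some constant $C$. We give a short, self-contained proof. It also shows that $C=1/16$, identifies the window and the limit profile, and covers a range of side lengths. The same argument proves their conjecture that the mixing time with plus boundary conditions is $e^{3.5\beta}$ up to a polynomial factor in $\beta$.

## 1. Introduction

Place spins $\pm1$ on $\{1,\dots,L\}^2$, with periodic or all-plus boundary conditions. A *plaquette* is a $2\times2$ block of sites meeting the box. It is a *defect* if the product of its spins is $-1$. Let $D(\sigma)$ be the set of defects of $\sigma$. The Hamiltonian $-\frac12\sum_{B}\prod_{x\in B}\sigma_x$, summed over plaquettes $B$, equals $|D(\sigma)|$ up to a constant. The Gibbs measure is therefore
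$$\pi(\sigma)\propto q^{|D(\sigma)|},\qquad q=e^{-\beta}.$$
In the continuous-time Metropolis dynamics $(X_t)$, a spin flips at rate $q^4$, $q^2$ or $1$ according as it lies in zero, one, or at least two defects. Put
$$d(t)=\max_\sigma\|\mathbb P_\sigma(X_t\in\cdot)-\pi\|_{\rm TV},\qquad T_{\rm mix}(\varepsilon)=\inf\{t:d(t)<\varepsilon\}.$$
Write $T_{\rm mix}=T_{\rm mix}(1/4)$, and let $T_{\rm rel}$ be the inverse spectral gap.

### Previous results

The critical length $L_c=\lfloor e^{\beta/2}\rfloor$ comes from work of Chleboun, Faggionato, Martinelli and Toninelli [1]. At $L=L_c$, Chleboun and Smith proved the following. (We quote the arXiv versions.)

- With periodic boundary conditions there is cutoff, and $T_{\rm mix}=(C+o(1))\beta e^{4\beta}$ for a constant $C$ that is not evaluated [3, Theorem 2].
- With plus boundary conditions, $e^{3.5\beta}\lesssim T_{\rm rel}\lesssim\beta^6e^{3.5\beta}$ [2] and $e^{3.5\beta}\lesssim T_{\rm mix}\lesssim\beta^8e^{3.75\beta}$ [3, Theorem 1]. They conjectured in [2] that the lower bound on $T_{\rm mix}$ is correct up to polynomial factors in $\beta$.

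We know of no other proof of the cutoff theorem. Its hard part is to reach a ground state quickly from an arbitrary configuration. For this, [3] concatenates three families of canonical paths, imports the long congestion analysis of [2], and applies the spectral profile bound. Two further general theorems transfer the estimate to the torus and convert it into a hitting time bound.

### Results

All limits are taken as $\beta\to\infty$, with $L=L(\beta)$ satisfying
$$L\to\infty,\qquad \beta^2L^3e^{-2\beta}\to0. \tag{1}$$
This includes $L=L_c$. For a standard Gaussian $Z$, let
$$\Psi(\gamma)=\tfrac12\,\mathbb E\big|e^{-\gamma^2/2}\cosh(\gamma Z)-1\big|.$$
This is the total variation distance between the laws of $|Z+\gamma|$ and $|Z|$. It tends to $0$ as $\gamma\to0$ and to $1$ as $\gamma\to\infty$.

**Theorem 1.** *With periodic boundary conditions, for every $s\in\mathbb R$,*
$$d\Big(\tfrac18e^{4\beta}\big(\log(2L)+s\big)\Big)\longrightarrow\Psi(e^{-s/2}).$$
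*In particular there is cutoff. For $L=L_c$ and every $\varepsilon\in(0,1)$,*
$$T_{\rm mix}(\varepsilon)=\tfrac1{16}\beta e^{4\beta}+O_\varepsilon(e^{4\beta}).$$

**Theorem 2.** *With plus boundary conditions,*
$$T_{\rm rel}\asymp L^3e^{2\beta},\qquad L^3e^{2\beta}\lesssim T_{\rm mix}\lesssim\beta^2L^3e^{2\beta}.$$
*For $L=L_c$ this gives $e^{3.5\beta}\lesssim T_{\rm mix}\lesssim\beta^2e^{3.5\beta}$.*

### What is new

The main contribution is the proof, which replaces the path machinery of [2, 3] by one inequality, Proposition 3. Two observations make it short.

1. It is enough to remove *one* rectangle of defects. What remains can be absorbed into the left side of the inequality, so no path has to be continued to a ground state.
2. Rows crowded with defects need not be avoided. A row with $m$ defects causes congestion of order $m^2$, but it also offers order $m^2$ pairs of defects to move. If the pair is chosen uniformly, a weighted Cauchy–Schwarz inequality makes these two effects cancel.

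The constant $1/16$, the window, the profile, the range (1) and the improved upper bounds in Theorem 2 are by-products.

We use no result of [2, 3], but we take several ideas from them: removing a random rectangle with three defective corners, splitting the defects into about $|D|/L$ groups, and describing excursions between ground states by a simple random walk. The motion of defect pairs is known from the physics literature [7]. Weighted Cauchy–Schwarz along paths appears in [5, 8]. Corollary 4 is a Nash-type argument, as in [6]. The final hypercube computation is a variant of [4].

## 2. The defect chain

Write $\oplus$ for symmetric difference, and identify a spin configuration with its set of minus spins. Then $D(\sigma\oplus\sigma')=D(\sigma)\oplus D(\sigma')$. Index the plaquettes by $[n]^2=\{1,\dots,n\}^2$, where $n=L$ on the torus and $n=L+1$ for plus boundary conditions.

A spin flip toggles the defects in a unit square $S=\{x,x+1\}\times\{y,y+1\}$. All squares with $1\le x,y<n$ occur. On the torus, the squares that wrap around occur too.

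Let $\mathcal C$ be the family of subsets of $[n]^2$ with an even number of points in each row and each column. These are exactly the possible defect sets. Indeed, toggling preserves the parities. Conversely, toggling squares in lexicographic order clears $[n-1]^2$, and parity then forces the whole set to be empty. By linearity, every $D\in\mathcal C$ comes from the same number of spin configurations.

The process $D(X_t)$ is a Markov chain on $\mathcal C$. It is reversible for the weights $q^{|D|}$, with Dirichlet form
$$\mathcal E(f)=\frac12\sum_{D\in\mathcal C}\sum_S q^{\max(|D|,|D\oplus S|)}\big(f(D\oplus S)-f(D)\big)^2 .$$

View $D\in\mathcal C$ as a bipartite graph between columns and rows. All degrees are even, so $D$ is an edge-disjoint union of cycles of even length at least $4$. If $|D|=k$, we can specify $D$ by listing the $k$ vertices along these cycles and marking where each cycle ends. Hence
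$$\#\{D\in\mathcal C:|D|=k\}\le(2n)^k. \tag{2}$$
By (1), $nq\to0$, and we assume from now on that $nq\le1/4$. Then
$$z:=\sum_{D\ne\emptyset}q^{|D|}\le\sum_{k\ge4}(2nq)^k\to0 .$$
So the set $G=\{\sigma:D(\sigma)=\emptyset\}$ of ground states has $\pi(G)=1/(1+z)\to1$.

## 3. Reaching a ground state

This section applies to both boundary conditions.

**Proposition 3.** *Let $A=1512\,n^3q^{-2}$. Every $f:\mathcal C\to\mathbb R$ with $f(\emptyset)=0$ satisfies*
$$U:=\sum_{D\in\mathcal C}|D|\,q^{|D|}f(D)^2\le A\,\mathcal E(f).$$

*Proof.* **Step 1: pairs.** For each $1\le k\le n^2$, put $\ell_k=\min(n,\lceil4n^2/k\rceil)$, so that $k\ell_k\le5n^2$. Fix a partition of $[n]$ into $\lceil n/\ell_k\rceil$ intervals of at most $\ell_k$ points each.

If $|D|=k$, a *pair* of $D$ is a subset $P=\{(a,c),(b,c)\}\subset D$ with $a<b$ in the same interval $J$ of this partition. The number $N(D)$ of pairs satisfies
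$$N(D)\ge k/2. \tag{3}$$
If $\ell_k=n$, this holds because $\binom m2\ge m/2$ for even $m$. Otherwise there are at most $2n^2/\ell_k\le k/2$ cells $J\times\{c\}$, and (3) follows from $\binom m2\ge m-1$.

Given a pair $P$, let $c'\ne c$ be the least index with $(a,c')\in D$. It exists by parity. Set
$$D^P=D\oplus\big(\{a,b\}\times\{c,c'\}\big).$$
Averaging $f(D)^2\le2f(D^P)^2+2(f(D)-f(D^P))^2$ over $P$ gives $U\le2U_1+2U_2$, where
$$U_1=\sum_{(D,P)}\frac{|D|}{N(D)}q^{|D|}f(D^P)^2,\qquad U_2=\sum_{(D,P)}\frac{|D|}{N(D)}q^{|D|}\big(f(D)-f(D^P)\big)^2 .$$

**Step 2: absorbing $U_1$.** We can recover $(D,P)$ from $D'=D^P$ and $(a,b,c,c')$. For fixed $D'$ there are two cases.

- If $(b,c')\in D'$, then $|D|=|D'|+2$. There are at most $|D'|n^2$ such quadruples.
- If $(b,c')\notin D'$, then $|D|=|D'|+4$. There are at most $n^4$ such quadruples.

By (3) and $f(\emptyset)=0$,
$$U_1\le2\sum_{D'\neq\emptyset}\big(|D'|n^2q^2+n^4q^4\big)q^{|D'|}f(D')^2\le4(nq)^2U\le U/4 .$$
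Thus $U\le4U_2$.

**Step 3: sliding the pair.** Fix $(D,P)$, with $k,J,a,b,c,c'$ as above. Define
$$D_y=(D\setminus P)\oplus\{(a,y),(b,y)\}\in\mathcal C\qquad(1\le y\le n),$$
so that $D_c=D$ and $D_{c'}=D^P$. For $1\le y<n$, define
$$\xi_y=(D\setminus P)\oplus\{(a,y+1),(b,y)\},\qquad \delta_{x,y}=\{(x,y),(x,y+1)\}.$$
As $x$ runs from $a$ to $b$, the set $\xi_y\oplus\delta_{x,y}$ goes from $D_y$ to $D_{y+1}$, toggling one unit square at each step. Write
$$\nabla_{x,y}(\xi)=f(\xi\oplus\delta_{x+1,y})-f(\xi\oplus\delta_{x,y})$$
for any set $\xi$ with $\xi\oplus\delta_{x,y}\in\mathcal C$. Then
$$|f(D)-f(D^P)|\le\sum_{y=1}^{n-1}\sum_{x=a}^{b-1}|\nabla_{x,y}(\xi_y)|. \tag{4}$$

Let $m_y(\xi)=|\xi\cap(J\times\{y\})|$, and introduce the weights
$$w_{J,y}(\xi)=\big(1+m_y(\xi)\big)\big(1+m_{y+1}(\xi)\big).$$
The set $\xi_y$ has at most one more point than $D$ in each cell. Also $(2+m)^2\le9\big(1+\binom m2\big)$ for integers $m\ge0$. Hence
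$$\sum_{y=1}^{n-1}\sum_{x=a}^{b-1}w_{J,y}(\xi_y)\le\ell_k\sum_{y=1}^n\big(2+m_y(D)\big)^2\le9\ell_k\big(n+N(D)\big)\le63n^2\,\frac{N(D)}k .$$
The last step uses $\ell_kn\le n^2\le 2n^2N(D)/k$ and $\ell_k\le5n^2/k$. Applying Cauchy–Schwarz to (4) with these weights, the factor $N(D)/k$ cancels:
$$U_2\le63n^2\sum_{(D,P)}q^{|D|}\sum_{y=1}^{n-1}\sum_{x=a}^{b-1}\frac{\nabla_{x,y}(\xi_y)^2}{w_{J,y}(\xi_y)} . \tag{5}$$

**Step 4: counting.** Fix $k,x,y,\xi$, and consider the terms of (5) with these $x,y$, with $|D|=k$, and with $\xi_y=\xi$. The interval $J$ is determined by $k$ and $x$. Then $(D,P)$ is determined by $(a,b,c)\in J\times J\times[n]$.

Let $\phi$ equal $1$ on $\xi$ and $q^2$ off $\xi$. Since $D\setminus P=\xi\oplus\{(a,y+1),(b,y)\}$, we have
$$q^{|D|}=q^{|\xi|}\,\phi(a,y+1)\,\phi(b,y). \tag{6}$$
The sum of $q^{|D|}$ over these terms is therefore at most
$$n\,q^{|\xi|}\big(m_{y+1}(\xi)+nq^2\big)\big(m_y(\xi)+nq^2\big)\le n\,q^{|\xi|}\,w_{J,y}(\xi).$$
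By (6), only the three values $k\in\{|\xi|,|\xi|+2,|\xi|+4\}$ occur. So
$$U_2\le189n^3\sum_{x,y<n}\sum_\xi q^{|\xi|}\nabla_{x,y}(\xi)^2\le378\,n^3q^{-2}\,\mathcal E(f).$$
The last inequality holds because $\xi\oplus\delta_{x,y}$ and $\xi\oplus\delta_{x+1,y}$ both have at most $|\xi|+2$ points. Since $U\le4U_2$, the proposition follows. ∎

**Corollary 4.** *Let $\tau$ be the hitting time of $G$, and let $t_0=2A\beta^2$. Then $\mathbb P_\sigma(\tau>t_0)\le\sqrt{ez}$ for every $\sigma$.*

*Proof.* Assume $\sigma\notin G$, and put
$$\mu_t(D)=\mathbb P_\sigma\big(D(X_t)=D,\ \tau>t\big),\qquad f_t(D)=q^{-|D|}\mu_t(D),\qquad I(t)=\sum_Dq^{|D|}f_t(D)^2 .$$
We have $f_t(\emptyset)=0$. By reversibility, $\partial_tf_t=\mathcal Qf_t$ away from $\emptyset$, where $\mathcal Q$ is the generator of the defect chain. Hence $I'(t)=-2\mathcal E(f_t)$.

Let $\kappa_t$ be the mean of $|D|$ under the probability measure $q^{|D|}f_t(D)^2/I(t)$. Proposition 3 says that $(\log I)'\le-2\kappa_t/A$. Jensen's inequality for the same measure gives
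$$q^{\kappa_t}\le\frac1{I(t)}\sum_D\mu_t(D)^2\le\frac1{I(t)},$$
so $\kappa_t\ge\beta^{-1}\log I(t)$. Therefore $(\log I)'\le-\frac2{A\beta}\log I$.

Since $\log I(0)\le\beta n^2$, we obtain $\log I(t_0)\le\beta n^2e^{-4\beta}\le1$. By Cauchy–Schwarz,
$$\mathbb P_\sigma(\tau>t_0)=\sum_{D\ne\emptyset}q^{|D|}f_{t_0}(D)\le\sqrt{z\,I(t_0)}\le\sqrt{ez}. \qquad ∎$$

## 4. Proof of Theorem 1

We work on the torus. A *line* is a row or a column of spins. The ground states are the configurations $\sigma_{(i,j)}=u_iv_j$, where $(u,v)\in\{\pm1\}^{2L}$ is unique up to a global sign. Thus $G$ is the group generated by the $2L$ lines under $\oplus$. The dynamics commutes with adding an element of $G$, with translations, and with exchanging the two coordinates.

In particular, the distance $d_G(t)=\|\mathbb P_g(X_t\in\cdot)-\pi\|_{\rm TV}$ is the same for all $g\in G$. It is nonincreasing in $t$. The strong Markov property and Corollary 4 give, for $t\ge t_0$,
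$$d_G(t)\le d(t)\le d_G(t-t_0)+\sqrt{ez}.$$
By (1), $t_0=O(\beta^2L^3q^{-2})=o(q^{-4})$. So it suffices to prove that
$$d_G(T)\to\Psi(e^{-s/2})\quad\text{whenever}\quad T=\tfrac18q^{-4}\big(\log(2L)+s+o(1)\big). \tag{7}$$
We start $X$ from the all-plus state.

**Step 1: excursions.** Let $\tilde X$ be the chain in which flips that increase the number of defects are suppressed whenever the current state is outside $G$. It visits three kinds of states.

- *A ground state $g$.* At total rate $r=L^2q^4$, the chain jumps to a state $g\oplus\{x\}$, which we call a *spike over $g$*.
- *A spike $g\oplus\{x\}$.* There are five moves, each of rate $1$. Flipping $x$ returns to $g$. Flipping one of its four neighbours creates an arc of two flipped spins in a line $\lambda$.
- *The state $g$ with an arc of $\lambda$ flipped, of length between $2$ and $L-2$.* There are four moves, each of rate $1$. Two lengthen the arc and two shorten it.

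The length of the arc therefore performs a simple random walk, started at $2$, until it reaches $1$ or $L-1$. At length $1$ the state is a spike over $g$. At length $L-1$ it is a spike over $g\oplus\lambda$, and we say that $\lambda$ has been *flipped*. By gambler's ruin, this has probability $p=1/(L-2)$, and the walk lasts for mean time $(L-3)/4$.

An excursion from $G$ contains on average five visits to spikes, each of mean duration $1/5$, and four such walks. Its mean duration is thus $L-2$.

Let $K$ be the number of line flips in an excursion. From any spike, the probability $\rho$ of flipping a line before returning to $G$ solves $\rho=\frac45(p+(1-p)\rho)$. Hence
$$\rho=\frac4{L+2},\qquad\mathbb P(K\ge j)=\rho^j. \tag{8}$$

**Step 2: reduction to a Poisson sum.** Use a clock that runs only while $\tilde X$ is in $G$. On this clock, the excursions form a Poisson process of rate $r$, with i.i.d. marks recording the duration and the lines flipped.

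Consider the excursions with clock time at most $T$. Let $Y\in G$ be the sum of all the lines they flip, and let $V$ be their total duration. Then
$$\mathbb EV=rT(L-2)=O(L^3\log L).$$

Outside $G$, the chain $\tilde X$ has four defects, so the suppressed flips have total rate at most $16q^2+L^2q^4\le17q^2$. Before real time $T$, it spends time at most $V$ outside $G$. Coupling $X$ and $\tilde X$ until the first suppressed flip gives
$$\mathbb P(X_T\ne\tilde X_T)\le17q^2\,\mathbb EV .$$

Moreover, $\tilde X_T=Y$ if $V\le q^{-2}$ and no excursion has clock time in $[T-q^{-2},T]$. Indeed, in that case all the excursions counted in $Y$ are over by real time $T$, and the next one has not begun. By Markov's inequality and (1),
$$\mathbb P(X_T\ne Y)\le18q^2\,\mathbb EV+rq^{-2}=O(q^2L^3\log L)\to0. \tag{9}$$

**Step 3: the hypercube.** Write $Y=W\oplus W'$, where $W$ comes from the excursions with $K=1$ and $W'$ from those with $K\ge2$. By Poisson thinning, $W$ and $W'$ are independent.

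Given $K=1$, the flipped line is uniform by symmetry. So in $W$ the lines are flipped independently, each at rate
$$\alpha=\frac{r\rho(1-\rho)}{2L}=2q^4\big(1+O(1/L)\big).$$
Thus $W_{(i,j)}=u_iv_j$, where the $2L$ signs $u_i,v_j$ are independent with mean $\theta=e^{-2\alpha T}$. By the choice of $T$,
$$\sqrt{2L}\,\theta\to\gamma:=e^{-s/2}.$$

Adding a fixed line to $W$ reverses one of these signs, which changes the law of $W$ by at most $\theta$ in total variation. By (8), the expected number of line flips in $W'$ is
$$rT\,\mathbb E[K;K\ge2]=O(rT\rho^2)=O(\log L).$$
Conditioning on these flips and using the triangle inequality, we get
$$\|\mathrm{Law}(Y)-\mathrm{Law}(W)\|_{\rm TV}=O(\theta\log L)\to0. \tag{10}$$

Finally, write $(\epsilon_1,\dots,\epsilon_{2L})=(u,v)$. The density of $W$ with respect to the uniform measure on $G$ is
$$h=\tfrac12\prod_i(1+\theta\epsilon_i)+\tfrac12\prod_i(1-\theta\epsilon_i)=(1-\theta^2)^L\cosh\Big(\operatorname{artanh}(\theta)\sum_i\epsilon_i\Big).$$
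For uniform signs, the central limit theorem shows that $h$ converges in law to $e^{-\gamma^2/2}\cosh(\gamma Z)$. Also $\mathbb Eh^2\le(1+\theta^2)^{2L}$ is bounded, so $\frac12\mathbb E|h-1|\to\Psi(\gamma)$.

The uniform measure on $G$ is within $z$ of $\pi$ in total variation. Together with (9) and (10), this proves (7).

The limits of $\Psi$ at $0$ and $\infty$ now give $T_{\rm mix}(\varepsilon)=\frac18e^{4\beta}(\log L+O_\varepsilon(1))$, and hence cutoff. Since $\log L_c=\beta/2+o(1)$, the last assertion of Theorem 1 follows. ∎

**Remark (heat-bath rates).** The heat-bath rates lie between one half and one times the Metropolis rates, so Section 3 holds with $A$ doubled. In Step 1, the rate $r$ and the rate from a spike to $G$ are divided by $1+q^4$, and the other rates become $1/2$. The mean excursion duration is still $O(L)$, while $\rho=\frac2L(1+O(1/L))$ and $\alpha=q^4(1+O(1/L))$. So Theorem 1 holds for the heat-bath dynamics with all times doubled.

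## 5. Proof of Theorem 2

With plus boundary conditions the ground state is unique, so we identify spin configurations with elements of $\mathcal C$. Then
$$\pi(D)=\frac{q^{|D|}}{1+z},\qquad T_{\rm rel}=(1+z)\sup_{f\text{ nonconstant}}\frac{\operatorname{Var}_\pi(f)}{\mathcal E(f)} .$$

**Upper bounds.** We have $\operatorname{Var}_\pi(f)\le\pi\big((f-f(\emptyset))^2\big)$, so Proposition 3 gives $T_{\rm rel}\le A/4$.

The chain started at the ground state is within $z$ of $\pi$ at time $0$, and hence at all times. Corollary 4 then gives $d(t_0)\le z+\sqrt{ez}\to0$. Thus $T_{\rm mix}\le t_0=O(\beta^2L^3q^{-2})$.

**Lower bounds.** Take $f=\max(M-L,0)$, where $M$ is the number of minus spins. The configurations with four defects are exactly those whose minus spins form a rectangle. There are order $L^4$ rectangles with both sides at least $L/2$, so
$$\operatorname{Var}_\pi(f)\ge\pi(\emptyset)\,\pi(f^2)\gtrsim L^8q^4 .$$

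A flip changes $f$ by at most $1$. Assign each transition to an endpoint $D$ with the larger number $k$ of defects. Its weight in $\mathcal E$ is $q^k$, and the toggled square contains at least two points of $D$. In particular, at most $4k$ transitions are assigned to $D$.

- If $k=4$, the two minus sets are rectangles (one possibly empty) that differ in one site. Both then lie in a single line, and $f$ vanishes on both.
- If $k=6$, then $D$ is a $6$-cycle, so it occupies three rows and three columns. Two of these rows, or two of these columns, are adjacent. There are $O(L^5)$ such sets.
- By (2), the terms with $k\ge8$ contribute at most $\sum_{k\ge8}4k(2nq)^k=O(L^8q^8)$.

By (1), $\mathcal E(f)=O(L^5q^6+L^8q^8)=O(L^5q^6)$. Hence $T_{\rm rel}\gtrsim L^3q^{-2}$.

Finally, take an eigenfunction for the spectral gap and start the chain where its modulus is largest. This gives $2d(t)\ge e^{-t/T_{\rm rel}}$, so $T_{\rm mix}\ge T_{\rm rel}\log2$. ∎
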